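\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bU}{\mathbf U}\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\rE}{\mathrm E}\newcommand{\rP}{\mathrm P}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\pr}{\mathrm{pr}}
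\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Fun}{Fun}

\title[Topological U-duality and its anomaly]{Topological U-duality for 2-gerbes over torus fibrations, and its anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R15; Secondary 53C08, 55P91, 55S45, 81T30}
\keywords{U-duality, T-duality, 2-gerbes, torus fibrations, flux quantization, triality}

\begin{document}

\begin{abstract}
For $3\le n\le 7$ we construct a classifying space $\bU_n$ for 2-gerbes over principal $T^n$-bundles together with their dual fluxes, and we decide when the U-duality group $E_{n(n)}(\Z)$ acts on it. A subgroup of finite index covering the Weyl group always acts, lifting topological T-duality, and the whole group acts once $2$ is inverted. The whole group acts integrally if and only if $n=3$, where the action comes from triality of $\Spin(8)$. The failure for $n\ge4$ does not depend on our model: no flux quantization law with the standard charge lattices that allows the Hopf bundle over $\CP^2$ is invariant under U-duality.
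\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topology of a toroidal background of M-theory is described by a principal $T^n$-bundle $\pi:P\to X$ and a 2-gerbe over $P$, with class $\cG\in H^4(P;\Z)$. The theory is expected to be invariant under the U-duality group $\rE_n:=E_{n(n)}(\Z)$ \cite{HT}, which mixes the Chern classes of $P$ with components of $\cG$. For $n=3,4,5$ this group is $SL_3(\Z)\times SL_2(\Z)$, $SL_5(\Z)$ and $\Spin(5,5;\Z)$. Its action on differential forms is well understood. In this article we ask whether it also acts on integral topological data.

For T-duality the corresponding question has a complete answer \cite{BEM,BRS}. Call a class on $P$ of \emph{type $F_i$} if it lies in the $i$-th step of the Serre filtration. Bunke, Rumpf and Schick \cite{BRS} construct a simply connected 3-type $\bT_n$ with the following properties.
\begin{enumerate}
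\item $\bT_n$ is the universal cover of a component of the classifying space of $T^n$-bundles with a gerbe. A gerbe lifts to $\bT_n$ if and only if it is of type $F_2$.
\item The action of $O(n,n;\Z)$ on $\pi_2\bT_n=\Z^{2n}$ comes from an action on $\bT_n$, and this action produces the T-duals.
\end{enumerate}
Throughout, an \emph{action} of a duality group on a space is a homomorphism to the group of homotopy classes of self-equivalences. This is the same as a natural action on the isomorphism classes of the objects being classified.

Nikolaus and Waldorf \cite{NW} refined $\bT_n$ to a Lie 2-group. Tellez-Dominguez \cite{TD} constructed the analogous Lie 3-groups for 2-gerbes of types $F_1$ and $F_2$, as a step towards a duality in the style of U-duality. With Gagliardo and Saemann \cite{GST} he then obtained a duality between such backgrounds and objects of a different kind. That paper stresses that this is not yet U-duality, that M5-branes have to be included, and that a topological theory of U-duality is largely missing. Rationally, Sati and Voronov \cite{SV} made a parabolic subalgebra of $\mathfrak e_n$ act on the toroidification of $S^4$. A tension between integral flux quantization and S-duality was noticed by Diaconescu, Moore and Witten \cite{DMW} in the case of K-theory.

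\subsection{Main result}

Maximal supergravity in dimension $11-n$ has field strengths $F,H,G$ of degrees $2,3,4$, subject to
\begin{equation}\label{eq:bianchi}
dF=0,\qquad dH=\tfrac12[F,F],\qquad dG=[F,H].
\end{equation}
Their charges lie in $\rE_n$-lattices $R_1,R_2,R_3$. Let $\bS_n$ be the rational space classifying solutions of \eqref{eq:bianchi}, with its linear action of $\rE_n$. Let $\bM_n$ be the analogue of $\bT_n$ for 2-gerbes. It carries an action of the \emph{geometric} subgroup $\rP_n\subset\rE_n$, through automorphisms of the torus and tensor products with gerbes over it. Precise definitions are given in Section~\ref{sec:basic}.

\begin{theorem}\label{th:main}
Let $3\le n\le7$. There are a simply connected 4-type $\bU_n$ with $\pi_{k+1}\bU_n=R_k$, a map $p:\bU_n\to\bM_n$ and a rationalization $\ch:\bU_n\to\bS_n$ with the following properties.
\begin{enumerate}
\item\label{it:weyl} A subgroup $\rE_n^0\subset\rE_n$ of finite index acts on $\bU_n$. It contains the congruence subgroup of level $2$ and lifts of all elements of the Weyl group. The map $\ch$ is $\rE_n^0$-equivariant, and $p$ is $(\rE_n^0\cap\rP_n)$-equivariant. After inverting $2$, the same holds with $\rE_n$ in place of $\rE_n^0$.
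\item\label{it:shift} Every $g\in\rE_n$ is induced by a self-equivalence of $\bU_n$ that transforms the fluxes by $(F,H,G)\mapsto(gF,gH,gG+\frac12r_g(F))$, for some quadratic map $r_g:R_1\to R_3$.
\item\label{it:three} For $n=3$ the whole group $\rE_3$ acts on $\bU_3$, with $\ch$ equivariant for $\rE_3$ and $p$ equivariant for $\rP_3$. A background $(P,\cG)$ of type $F_2$ lifts to $\bU_3$ if and only if a characteristic class $\Theta(P,\cG)\in H^5(X;\Z)$ vanishes. This class satisfies $2\Theta=\pi_*(\cG^2)$.
\item\label{it:noaction} For $n\ge4$ there is no action of $\rE_n$ on $\bU_n$ inducing the given action on $R_1$.
\item\label{it:tdual} Reduction along a circle defines a map $\bU_n\to\bT_{n-1}$. Every self-equivalence of $\bU_n$ inducing an element of $\Spin(n-1,n-1;\Z)\subset\rE_n$ covers the corresponding T-duality transformation.
\end{enumerate}
\end{theorem}

A map $u:X\to\bU_n$ plays the role of a T-duality triple. It has an underlying background $pu$, and its U-duals are the backgrounds $pgu$, which are again 2-gerbes over $T^n$-bundles. By \eqref{it:three}, topological U-duality exists in full for 3-tori. For larger tori, \eqref{it:shift} and \eqref{it:noaction} say that it has an anomaly of order two.

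The second theorem shows that changing the classifying space does not remove the anomaly. Following \cite{SS}, but with fewer requirements, we call any simply connected space $Y$ with a map $\ch_Y:Y\to\bS_n$ a \emph{flux quantization law}. The fluxes \emph{allowed} on $X$ are the image of $[X,Y]\to[X,\bS_n]$.

\begin{theorem}\label{th:nogo}
Let $4\le n\le7$ and let $Y$ be a flux quantization law such that
\begin{enumerate}
\item[(a)] $\ch_Y$ maps $\pi_2Y$ isomorphically onto $R_1$;
\item[(b)] $\ch_Y$ maps $\pi_4Y$ into $R_3$;
\item[(c)] some allowed flux on $\CP^2$ has as its 2-form part the Kaluza--Klein flux of the Hopf bundle $S^5\times T^{n-1}\to\CP^2$.
\end{enumerate}
Then the set of allowed fluxes on $\CP^2$ is not invariant under $SL_5(\Z)\subset\rE_n$.
\end{theorem}

No action on $Y$ is assumed, and $\pi_3Y$ and $\pi_{\ge5}Y$ are arbitrary. None of the three hypotheses can be omitted (Remark~\ref{rem:sharp}).

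\subsection{Organization of the paper}

Section~\ref{sec:basic} defines the spaces and lattices. In Section~\ref{sec:real} we equip them with involutions and show that maps between them are controlled by finite 2-groups, namely the fundamental groups of the fixed points. In Section~\ref{sec:results} we study these groups and prove both theorems. Two computations in $\Lambda^2\Z^5$ are carried out in Appendix~\ref{sec:app}.

\section{Basic definitions}\label{sec:basic}

All spaces have the homotopy type of CW complexes. We write $[\ ,\ ]$ for Whitehead products, with the signs of Samelson products, and $q:\pi_2\to\pi_3$ for composition with the Hopf map. For a lattice $R$, let $\gamma:R\to\Gamma(R)$ be the universal quadratic map. If $R$ has basis $e_\lambda$, then $\Gamma(R)=\pi_3(\bigvee_\lambda S^2)$ has a basis consisting of the $\gamma(e_\lambda)$ and the $[e_\lambda,e_\mu]$ with $\lambda<\mu$.

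\subsection{Backgrounds of type $F_2$}

Put $T=U(1)^n$ and $\Lambda^k=H^k(T;\Z)$, and let $\theta_1,\dots,\theta_n$ be the standard basis of $\Lambda^1$. Model $K(\Z,3)$ by a topological abelian group, and set
\[
\cH=\Map(T,K(\Z,3))\rtimes T,\qquad \bM_n=B\cH_0,
\]
where $\cH_0$ is the identity component. The groups $\cH$ and $\cH_0$ are the topological counterparts of the 3-groups $T_2\mathbb B_n^{F_1}$ and $T_2\mathbb B_n^{F_2}$ of \cite{TD}. The space $B\cH$ classifies backgrounds $(P,\cG)$ of type $F_1$. Such a background lifts to the universal cover $\bM_n$ exactly when it is trivial over the 1-skeleton of $X$, that is, of type $F_2$.

We have $\pi_2\bM_n=\Z^n\oplus\Lambda^2$, $\pi_3\bM_n=\Lambda^1$ and $\pi_4\bM_n=\Z$. Both factors of $\cH$ are abelian, and the Samelson product with a loop $c$ in $T$ is contraction with $c$. Hence, for a suitable choice of signs,
\begin{equation}\label{eq:whM}
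q(c,B)=\iota_cB,\qquad [(c,B),A]=\iota_cA .
\end{equation}
The group $\Lambda^3\rtimes SL_n(\Z)$ acts on $\bM_n$. Here $C\in\Lambda^3=\pi_0\cH$ acts by conjugation, and we fix the sign so that it induces $(c,B)\mapsto(c,B+\iota_cC)$.

\subsection{U-duality groups and charge lattices}\label{sec:lattices}

We recall some standard representation theory \cite{OP,HJP,CP}. Let $\Z^{1,n}$ have orthogonal basis $h,\eps_1,\dots,\eps_n$ with $h^2=1$ and $\eps_i^2=-1$, and put $\delta=3h-\sum\eps_i$. The vectors $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot\delta=0$ form the root system $E_n$. We let $\rE_n$ be the group of integral points of the simply connected Chevalley group, with root elements $x_\alpha$. The vectors $\lambda$ with $\lambda^2=-1$ and $\lambda\cdot\delta=1$ are the weights of a minuscule lattice $R_1=\bigoplus\Z e_\lambda$.

The subgroup $\rP_n$ is generated by the $x_\alpha$ with $\alpha\cdot h\ge0$. Projection onto the weights $\eps_i$ and $h-\eps_i-\eps_j$ is a map
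\[
p_*:R_1\to\Z^n\oplus\Lambda^2=\pi_2\bM_n ,
\]
and $\rP_n$ acts on this quotient through the above action of $\Lambda^3\rtimes SL_n(\Z)$. This defines the action of $\rP_n$ on $\bM_n$.

Let $I\subset\Gamma(R_1)$ be the smallest direct summand containing $\gamma(x)$ for all $x$ in the orbit $\rE_ne_{\eps_1}$. It contains every $\gamma(e_\lambda)$. The translates of the vectors $(c,0,\dots,0)$ by the complex parabolic group are Zariski dense in the cone of extreme weight vectors, and they project to pairs $(c,\iota_cC)$. So \eqref{eq:whM} gives
\begin{equation}\label{eq:pI}
\text{the map }\Gamma(R_1)\to\pi_3\bM_n\text{ induced by }p_*\text{ vanishes on }I.
\end{equation}

Let $\mathfrak l$ be the graded Lie algebra over $\Q$ generated by $R_1$ in degree one with relations $I$, where $\gamma(x)$ is read as $\frac12[x,x]$. Define
\[
R_2=\Gamma(R_1)/I=[R_1,R_1]\subset\mathfrak l_2,\qquad R_3=[R_1,R_2]\subset\mathfrak l_3 .
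\]
These lattices are graded by $\Z^{1,n}$. The algebra $\mathfrak l$ is the positive part of the Borcherds superalgebra of $E_n$. Its levels $\mathfrak l_1,\mathfrak l_2,\mathfrak l_3$ are irreducible, with extreme weights $\eps_1$, $h-\eps_1$, $h$, and have the following dimensions.
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\\hline
R_1&6&10&16&27&56\\
R_2&3&5&10&27&133\\
R_3&2&5&16&78&912
\end{array}
\]
By \eqref{eq:pI}, $p_*$ extends to a homomorphism of Lie algebras. The triple brackets of basis vectors that have weight $h$ involve $\eps_i$, $\eps_j$ and $h-\eps_i-\eps_j$. By \eqref{eq:whM} they are sent to $0$ or $\pm1$, and all other triple brackets are sent to $0$. Thus $p_*:R_3\to\Z$ is the projection onto the weight space of $h$, which is infinite cyclic.

\subsection{The spaces $\bU_n$ and $\bS_n$}\label{sec:spaces}

Let $K_n$ be obtained from $W=\bigvee_\lambda S^2$ by attaching 4-cells along a basis of $I$. Then $\pi_2K_n=R_1$, $\pi_3K_n=R_2$ and $H_4K_n=I$. Since $\pi_4(K_n,W)\to\pi_3W$ is injective, $\pi_4W\to\pi_4K_n$ is onto. By Hilton's theorem, $\pi_4K_n$ is therefore generated by torsion and triple Whitehead products. Quillen's model gives $\pi_4K_n\otimes\Q=\mathfrak l_3$, so $\pi_4K_n/\text{torsion}=R_3$.

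\begin{definition}
The space $\bU_n$ is obtained from $K_n$ by functorially killing $\pi_{\ge5}$ and the torsion of $\pi_4$.
\end{definition}

The pair $(\bU_n,K_n)$ is 4-connected with finite $\pi_5$. So $H^{i}(\bU_n,K_n;L)=0$ for $i\le5$ and $L$ torsion-free. If $Z$ is a simply connected 4-type with torsion-free homotopy groups, it follows that
\begin{equation}\label{eq:restrict}
\Map_*(\bU_n,Z)\simeq\Map_*(K_n,Z).
\end{equation}

Let $\bS_n$ be the realization of the Chevalley--Eilenberg algebra of $\mathfrak l/\mathfrak l_{\ge4}$. Its Sullivan model is \eqref{eq:bianchi}, and $\pi_{k+1}\bS_n=\mathfrak l_k$. A \emph{flux} on $X$ is an element of $[X,\bS_n]$. By \eqref{eq:bianchi}, a flux on $\CP^2$ is a pair
\begin{equation}\label{eq:cp2}
(x,G),\qquad x\in\mathfrak l_1,\quad [x,x]=0,\quad G\in\mathfrak l_3/[x,\mathfrak l_2],
\end{equation}
and $\rE_n$ acts linearly on such pairs.

Suppose $K$ has only 2-cells and 4-cells besides the base point. Two maps $\varphi,\varphi':K\to Z$ that agree on $\pi_2$ can be deformed to agree on the 2-skeleton. They then have a difference class $d(\varphi,\varphi')\in\Hom(H_4K,\pi_4Z)$, and they are homotopic if it vanishes.

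\section{Real 4-types and their fixed points}\label{sec:real}

Let $C_2=\{1,\tau\}$. We work with pointed $C_2$-spaces in the Borel sense. A \emph{real map} $K\to Z$ is a pointed equivariant map $K\to\Map(EC_2,Z)$, and $Z^{hC_2}$ denotes the homotopy fixed points. We write $S^{j+k\sigma}$ for the one-point compactification of the sum of $j$ trivial and $k$ sign representations. The cell complexes used below are conjugation complexes in the sense of Hausmann, Holm and Puppe \cite{HHP}. Equivariant Hopf maps and Whitehead products are used in a similar way in \cite{PS}.

\subsection{Real 4-types}

\begin{definition}
A \emph{real type} is a pointed $C_2$-space $Z$ which is a simply connected 4-type, such that the groups $L_k=\pi_{k+1}Z$ are torsion-free and $\tau$ acts on $L_k$ by $(-1)^k$. Its \emph{group} is $N(Z)=\pi_1(Z^{hC_2})$.
\end{definition}

Let $\Pi_k$ be the group of homotopy classes of real maps $S^{1+k\sigma}\to Z$, so that $\Pi_0=N(Z)$. Let $N_k\subset N(Z)$ be the image of $\Pi_k$ under restriction to the fixed circle.

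\begin{lemma}\label{lem:fixed}
We have $N(Z)=N_1\supset N_2\supset N_3\supset N_4=1$, and $N_k/N_{k+1}\cong L_k/2$. For $k=1,2,3$, passing to the underlying map and to the fixed circle gives an isomorphism
\[
\Pi_k\cong L_k\times_{L_k/2}N_k .
\]
Moreover $[N_k,N_l]\subset N_{k+l}$, and the commutator induces the Whitehead product modulo $2$.
\end{lemma}

\begin{proof}
The Postnikov tower of $Z$ induces a finite tower of fibrations on the space of real maps $S^{k\sigma}\to Z$. Its $m$-th layer has
\[
\pi_j=H^{m-k+1-j}(C_2;L_m\otimes\mathrm{sgn}^k).
\]
The coefficients are torsion-free and $\tau$ acts on them by $(-1)^{m-k}$, so these groups vanish for even $j$. Hence $\Pi_k$ has a filtration with quotients $L_k,L_{k+1}/2,\dots,L_3/2$, where $L_0=0$. On these quotients, restriction to $S^0\subset S^{k\sigma}$ is multiplication by $t^k$, where $t$ generates $H^1(C_2;\mathrm{sgn})$. For $k\ge1$ this is reduction modulo $2$ on $L_k$ and an isomorphism on the other quotients. The first two assertions follow. The Whitehead product is a real map $S^{1+(k+l)\sigma}\to S^{1+k\sigma}\vee S^{1+l\sigma}$ that restricts to the commutator on fixed points, which gives the last one.
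\end{proof}

The automorphism $(-1)^k$ of $\mathfrak l$ commutes with $\rE_n$ and makes $\bS_n$ a real type. Its group is trivial.

\subsection{Maps of real 4-types}

A \emph{real complex} $K$ is obtained from $W=\bigvee_\lambda\CP^1$, with complex conjugation, by attaching unit discs of $\mathbb C^2$ along pointed equivariant maps $S^{1+2\sigma}\to W$. Its fixed set is a presentation complex. There is one generator $a_\lambda$ for each 2-cell and one \emph{relator} for each 4-cell.

For example, $\CP^2$ is a real complex with relator $a^2$. Using sums of Hopf maps and Whitehead products as attaching maps, and a basis of $I$ containing the $\gamma(e_\lambda)$, we make $K_n$ a real complex. By functoriality $\bU_n$ becomes a real type. We call this its \emph{standard} real structure.

\begin{proposition}\label{prop:maps}
Let $K$ be a real complex and $Z$ a real type. Let $f:\pi_2K\to L_1$ be a homomorphism such that the attaching maps become zero in $\pi_3Z$. Let $\phi:\pi_1(K^{C_2})\to N(Z)$ be a homomorphism lifting $f$ modulo $2$. Then $(f,\phi)$ is induced by a real map $K\to Z$. The underlying homotopy class of this map depends only on $f$ and the conjugacy class of $\phi$.
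\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fixed} for $k=1$, the pairs $(fe_\lambda,\phi a_\lambda)$ determine a real map $W\to Z$ up to real homotopy. By the same lemma for $k=2$, it extends over the 4-cells. Two real extensions differ on each cell by a real map $S^{2+2\sigma}\to Z$. The involution of this sphere has degree one, while $\tau=-1$ on the torsion-free group $\pi_4Z$. So the underlying difference class vanishes. Finally, moving the base point around a loop in $Z^{hC_2}$ conjugates $\phi$ and preserves the underlying homotopy class.
\end{proof}

\begin{corollary}\label{cor:maps}
Let $Y$ be any real type with underlying space $\bU_n$, and let $Z$ be a real type. Suppose that $f:R_1\to L_1$ sends $I$ to zero in $\pi_3Z$, and that $\phi:N(Y)\to N(Z)$ lifts $f$ modulo $2$. Then $(f,\phi)$ is induced by a real map $Y\to Z$, whose underlying homotopy class depends only on $f$ and the conjugacy class of $\phi$.
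\end{corollary}

\begin{proof}
Choose a real map $W\to Y$ inducing the identity on $\pi_2$. It sends each standard attaching map to some $(0,z)\in\Pi_2$ with $z\in N_3=R_3/2$. This $z$ is the fixed part of the image of a sum of triple Whitehead products $S^{1+3\sigma}\to W$. The restriction of that sum to $S^{1+2\sigma}$ is nullhomotopic as an ordinary map, and we subtract it from the attaching map. We obtain a real complex $K\simeq K_n$ with a real map $K\to Y$.

By \eqref{eq:restrict} this map extends to $\bU_n\to Y$. The extension is an equivalence, because $R_2$ and $R_3$ are generated by brackets. For the same reason $\pi_1(K^{C_2})\to N(Y)$ is onto. Taking homotopy fixed points in \eqref{eq:restrict} identifies real maps $Y\to Z$ with real maps $K\to Z$, and Proposition~\ref{prop:maps} applies.
\end{proof}

In particular, each real structure on $\bU_n$ determines a rationalization $\ch:\bU_n\to\bS_n$, namely the real map inducing the inclusion on $\pi_2$. By uniqueness,
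\begin{equation}\label{eq:cheq}
\ch\circ\varphi\simeq g\circ\ch\quad\text{for every real self-map $\varphi$ of $\bU_n$ inducing }g\in\rE_n .
\end{equation}
For maps that are not real, the next lemma computes the error.

\begin{lemma}\label{lem:half}
Let $Y$ be a real type with underlying space $\bU_n$, let $K$ be a real complex, and let $\varphi:K\to Y$ be a map that is real on the 2-skeleton. Then $\ch\circ\varphi$ differs from a real map by $\frac12d$, for some $d\in\Hom(H_4K,R_3)$. On each 4-cell, $d$ reduces modulo $2$ to the value of the relator in $N_3=R_3/2$.
\end{lemma}

\begin{proof}
Put $d=d(\varphi,\tau\varphi\tau)$. Glue two copies of a 4-cell along their boundary, and let $\tau$ conjugate and exchange them. The result is $S^{1+3\sigma}$, and $\varphi$ and $\tau\varphi\tau$ define a real map on it. Its underlying class is the value of $\pm d$ on the cell, and its fixed circle is the relator. The second assertion now follows from Lemma~\ref{lem:fixed}.

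Let $\psi:K\to\bS_n$ be a real map that agrees with $\ch\circ\varphi$ on the 2-skeleton. The involution is $+1$ on $H_4K$ and $-1$ on $\pi_4$. Hence $d(\ch\,\tau\varphi\tau,\psi)=-d(\ch\,\varphi,\psi)$, and so $d=2d(\ch\,\varphi,\psi)$.
\end{proof}

\section{Constructions and results}\label{sec:results}

\subsection{The group of $\bM_n$}

Let $\tau$ act by conjugation on $T$ and by $-1$ on $K(\Z,3)$. Then $\bM_n$ is a real type. Identify the fixed set of $T$ with $\F_2^n$, with coordinates $y_i$. Let $\Fun_{\le2}$ be the group of functions $\F_2^n\to\F_2$ of degree at most two, and put
\[
\cM_n=\Fun_{\le2}\rtimes\F_2^n ,
\]
where $\F_2^n$ acts by translations.

\begin{lemma}\label{lem:M}
We have $N(\bM_n)=\cM_n$, with $N_2$ the affine functions and $N_3$ the constants. The group $SL_n(\Z)$ acts by real maps, inducing the evident action on $\cM_n$. The element $\theta_i\theta_j\theta_k\in\Lambda^3$ acts by a real map inducing conjugation by the function $y_iy_jy_k$.
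\end{lemma}

\begin{proof}
The group $N(\bM_n)=\pi_0(\cH_0^{hC_2})$ is the kernel of
\[
\pi_0(\cH^{hC_2})=H^3_{C_2}(T;\mathrm{sgn})\rtimes\F_2^n\longrightarrow\Lambda^3 .
\]
The coordinates of $T$ lift the $\theta_i$ to $H^1_{C_2}(T;\mathrm{sgn})$. By the Leray--Hirsch theorem, $H^3_{C_2}(T;\mathrm{sgn})$ is the direct sum of the cyclic groups generated by the classes $t^{3-k}\theta_{i_1}\cdots\theta_{i_k}$ with $i_1<\dots<i_k$. These have order two for $k\le2$. At a fixed point $y$, the class $\theta_i$ restricts to $y_it$. So the generator above restricts to the function $y_{i_1}\cdots y_{i_k}$, with values in $H^3(C_2;\mathrm{sgn})=\F_2$. Restriction to the fixed set commutes with $\F_2^n\rtimes SL_n(\Z)$, which proves the first two claims. For the last, conjugate by the homotopy fixed point $\theta_i\theta_j\theta_k$ of $\cH$.
\end{proof}

\subsection{The action of $\rE_n^0$}\label{sec:weyl}

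Give $\bU_n$ its standard real structure. In $N(\bU_n)$ we have $a_\lambda^2=1$, so conjugation by $a_\lambda$ inverts $z=[a_\lambda,a_\mu]$. Thus $z^{-2}=[z,a_\lambda]$ is the class of $[[e_\lambda,e_\mu],e_\lambda]\in R_3$, which vanishes by the Jacobi identity. Since $N_2$ is abelian, there is a homomorphism
\[
\chi:\Gamma(R_1)/2\to N_2,\qquad \gamma(e_\lambda)\mapsto1,\quad [e_\lambda,e_\mu]\mapsto[a_\lambda,a_\mu].
\]
The relator of the cell attached along $i\in I$ has value $\chi(i)$. Therefore
\begin{equation}\label{eq:chi}
\chi(I)=1 .
\end{equation}

Let $\rE_n^0$ be the group of those $g\in\rE_n$ that act on $R_1/2$ by a permutation $\bar g$ of the basis. It contains the congruence subgroup of level $2$. It also contains the standard lifts of the Weyl reflections, since these permute the vectors $\pm e_\lambda$.

\begin{proof}[Proof of Theorem~\ref{th:main}, \eqref{it:weyl} and \eqref{it:shift}]
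We first construct $p$. Send $a_{\eps_i}$ to the $i$-th translation in $\cM_n$, send $a_{h-\eps_i-\eps_j}$ to $y_iy_j$, and send the other generators to $1$. These elements have trivial squares, and their commutators are linear functions without constant term. So each relator is sent to such a linear function. Its class in $N_2/N_3$ vanishes by \eqref{eq:pI}, so the function is zero. Proposition~\ref{prop:maps} and \eqref{eq:restrict} now give a real map $p:\bU_n\to\bM_n$ inducing $p_*$.

Let $g\in\rE_n^0$. The group $\Gamma(R_1)/2$ depends functorially on $R_1/2$. So the substitution $a_\lambda\mapsto a_{\bar g\lambda}$ sends the relator of $i\in I$ to $\chi(gi)=1$. It therefore defines a real self-map of $\bU_n$ inducing $g$. By the uniqueness in Proposition~\ref{prop:maps}, these maps form an action, and $\ch$ is equivariant by \eqref{eq:cheq}.

If moreover $g\in\rP_n$, its image in $\Lambda^3\rtimes SL_n(\Z)$ is congruent modulo $2$ to a permutation of the coordinates. By Lemma~\ref{lem:M}, it acts on $\cM_n$ by this permutation. Then $pg$ and $gp$ agree on $\pi_2$ and on the $a_\lambda$, so they are homotopic.

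The localizations $\bU_n[\frac12]$ and $\bM_n[\frac12]$ are real types with trivial group. For these targets $\phi$ plays no role, and the same argument applies to every $g\in\rE_n$. This proves \eqref{it:weyl}.

For \eqref{it:shift}, choose a real map $W\to\bU_n$ inducing $g$. As $gI=I$, it extends as an ordinary map to $K_n$, and then to a self-equivalence of $\bU_n$. By Lemma~\ref{lem:half}, its composite with $\ch$ differs from $g\circ\ch$ by $\frac12d$, with $d\in\Hom(I,R_3)$. Since $I$ is a direct summand of $\Gamma(R_1)$, this $d$ comes from a quadratic map $r_g:R_1\to R_3$.
\end{proof}

\subsection{Three-tori and triality}

For $n=3$ we replace the standard real structure by one whose group has more symmetry. Groups with triality built from code loops, of the kind used here, go back to Conway and Griess \cite{Co,Gr}.

\begin{lemma}\label{lem:triality}
There are a central extension $\pr_1:\cN\to\cM_3$ by $\Z/2$ and a homomorphism $\rE_3\to\operatorname{Out}(\cN)$ with the following properties.
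\begin{enumerate}
\item It induces the given action on the quotient $R_1/2$ of $\cM_3$.
\item The map $\pr_1$ is $\rP_3$-equivariant up to inner automorphisms.
\item The element $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in SL_2(\Z)$ is represented by an automorphism $s$ that descends to $\bar\cM=\cM_3/N_3$. The map $(\pr_1,\pr_1s)$ identifies $\cN$ with the group of pairs $(m,m')\in\cM_3^2$ such that $s\bar m=\bar m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The octonions have an orthonormal basis $o_y$, $y\in\F_2^3$, with $o_0=1$ and $o_yo_z=\pm o_{y+z}$. A function on $\F_2^3$ has degree at most two if and only if its support has even size. So $\cM_3$ is the group of all elements of $SO(8)$ of the form $o_y\mapsto\pm o_{y+c}$.

By the principle of triality \cite{SpV}, $\Spin(8)$ is the group of triples $(A_1,A_2,A_3)\in SO(8)^3$ preserving the trilinear form $\operatorname{Re}((xy)z)$. Each projection $\pr_i$ is a double cover, and $\ker\pr_1$ is generated by $(1,-1,-1)$. Put
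\[
\cN=\Spin(8)\cap\cM_3^3 .
\]
Let $\ell_a$ and $\rho_a$ be left and right multiplication by $a=o_c$, where $c\ne0$. The Moufang identity $(ax)(ya)=a(xy)a$ shows that $(\ell_a,\rho_a,\ell_{\bar a}\rho_{\bar a})$ and its cyclic permutations lie in $\cN$. Here $\ell_a$ has translation part $c$, and $\ell_{\bar a}\rho_{\bar a}$ is the indicator function of $\{0,c\}$. These elements span the abelianization $R_1/2$ of the 2-group $\cM_3$, so they generate $\cM_3$. Hence $\pr_1:\cN\to\cM_3$ is onto, and $|\cN|=2^{11}$.

The translation parts of the $A_i$ define a surjection of $\cN$ onto
\[
\{(c_1,c_2,c_3)\in(\F_2^3)^3: c_1+c_2+c_3=0\}.
\]
It factors through $\pr_1$, and by counting it identifies this group with $R_1/2$.

The group $S_3$ acts on $\cN$. It is generated by the cyclic permutations and by $(A_1,A_2,A_3)\mapsto(JA_1J,JA_3J,JA_2J)$, where $J$ is octonion conjugation. The automorphisms of the octonions that permute the $\pm o_y$ also act on $\cN$, by diagonal conjugation, and they commute with $S_3$. They form an extension of $GL_3(\F_2)$ by the sign changes given by linear functions. These sign changes act by inner automorphisms of $\cN$. We obtain a homomorphism
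\[
GL_3(\F_2)\times S_3\to\operatorname{Out}(\cN).
\]

Each of the above automorphisms of the octonions is the product of a linear permutation of $\F_2^3$ and a sign change. The permutation is even, as $GL_3(\F_2)$ is perfect, so the sign change lies in $\cM_3$. Thus $GL_3(\F_2)$ acts on $\cM_3$ as in Lemma~\ref{lem:M}, up to inner automorphisms. The group $S_3$ acts faithfully on $R_1/2=\F_2^3\otimes\F_2^2$, by permuting the $c_i$, and it commutes with $GL_3(\F_2)$. By Schur's lemma it acts through an isomorphism $S_3\cong SL_2(\F_2)$. Reduction modulo $2$ now defines $\rE_3\to\operatorname{Out}(\cN)$, and (1) holds.

The transposition $(23)$ acts on $\cM_3$ by conjugation with $J$, which is the function $y_1y_2y_3$ modulo $\Fun_{\le2}$. By Lemma~\ref{lem:M} this is the action of the generator of $\Lambda^3$, which proves (2).

Let $s\in S_3$ correspond to $S$. It preserves the centre of $\Spin(8)$, so it descends to $\bar\cM$. It is a transposition other than $(23)$, so $(\pr_1,\pr_1s)$ is injective. Both groups in (3) have order $2^{11}$.
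\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, \eqref{it:three}]
Let $\bar\bM$ be the 3-type of $\bM_3$, whose group is $\bar\cM$. For $n=3$ the map $p$ is an isomorphism on $\pi_2$ and $\pi_3$, so it identifies the 3-type of $\bU_3$ with $\bar\bM$. By Corollary~\ref{cor:maps}, the pair $(S,s)$ is induced by a real self-equivalence $\bar S$ of $\bar\bM$. Form the homotopy pullback
\[
Y=\bM_3\times_{\bar\bM}\bM_3 ,
\]
in which the first truncation map is followed by $\bar S$. It is a real type. Homotopy fixed points commute with pullbacks, and $\pi_2(\bar\bM^{hC_2})=0$ by the proof of Lemma~\ref{lem:fixed}. So $N(Y)=\cN$ by Lemma~\ref{lem:triality}.

Let $\tilde S$ be a self-equivalence of $\bU_3$ inducing $S$. Maps from $\bU_3$ to a simply connected 3-type are determined by their effect on $\pi_2$, so $(p,p\tilde S)$ lifts to a map $\bU_3\to Y$. The element $S$ exchanges the two weights $h$ and $2h-\eps_1-\eps_2-\eps_3$ of $R_3$. Hence this map is an isomorphism on $\pi_4$, and so an equivalence. We use it to give $\bU_3$ a new real structure, for which $p$ is the first projection, and we take $\ch$ with respect to this structure.

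By Corollary~\ref{cor:maps}, the homomorphism $\rE_3\to\operatorname{Out}(\cN)$ defines an action on $\bU_3$ for which $p$ is $\rP_3$-equivariant. The map $\ch$ is equivariant by \eqref{eq:cheq}. In particular \eqref{it:weyl} and \eqref{it:shift} hold for this $\ch$ too, with $r_g=0$.

The map $p$ is a principal $K(\Z,4)$-fibration. Let $\Theta\in H^5(\bM_3;\Z)$ classify it, so that $\Theta$ is the only obstruction to lifting. We have $H^5(\bU_3;\Z)=0$ by Section~\ref{sec:spaces}, so $\Theta$ generates $H^5(\bM_3;\Z)$ by the Serre exact sequence.

Consider the trivial bundle over $S^2\times S^3$ with $\cG=u_2\theta_1\theta_2+u_3\theta_3$, where $u_k$ generates $H^k(S^k;\Z)$. Here $\pi_*(\cG^2)$ evaluates to $\pm2$. The obstruction to lifting is the Whitehead product in $\bU_3$ of generators of weights $h-\eps_1-\eps_2$ and $h-\eps_3$. This is the image under $S$ of a generator of weight $h$, so $\Theta$ evaluates to $\pm1$. Thus $H^5(\bM_3;\Z)\cong\Z$, and $2\Theta=\pi_*(\cG^2)$ for one choice of sign. It follows that $\Theta$ is invariant under deck transformations, so $\Theta(P,\cG)$ does not depend on the lift to $\bM_3$.
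\end{proof}

The condition $\Theta=0$ is a fibre-integrated form of the integral Gauss law for the C-field; compare \cite{DFM}. The element $S$ exchanges $(c_1,c_2,c_3)$ with $(B_{23},B_{31},B_{12})$ up to sign. For example, it takes $S^5\times T^2\to\CP^2$ with $c=(c_1,0,0)$ and $B=0$ to $\CP^2\times T^3$ with $\cG=\pm c_1\theta_2\theta_3$, modulo classes from the base.

\subsection{The anomaly}\label{sec:anomaly}

Let $n\ge4$, and give $\bU_n$ its standard real structure. The roots in the span of $h,\eps_1,\dots,\eps_4$ define the subgroup $\rE_4=SL(V)\subset\rE_n$, where $V=\Z^5$ has basis $v_1,\dots,v_5$. The parts of $R_1,R_2,R_3$ with weights in this span are $\Lambda^2V$, $\Lambda^4V=V^*$ and $V$. Indeed, a weight $\mu$ of $R_k$ has $\mu\cdot\delta=k$ and $\mu^2\ge k-2$. In this span it also has $\mu^2\le k^2/5$, so it is extreme, and there are $10$, $5$ and $5$ such weights. By equivariance and \eqref{eq:whM}, the brackets between these parts are $[x,x']=\pm x\wedge x'$ and $[x,\xi]=\pm\iota_\xi x$.

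We regard each $\omega\in V^*$ as an integral functional on $R_3$ that vanishes on the other weight spaces. Let $\mathcal C\subset\Lambda^2V$ be the set of primitive decomposable bivectors, which is the orbit $SL(V)e_{\eps_1}$. If $x\in\mathcal C$ and $\iota_\omega x=0$, then $\omega$ vanishes on $[x,\mathfrak l_2]$. So $\omega(G)\in\Q$ is defined for every flux $(x,G)$ as in \eqref{eq:cp2}. Define an integral quadratic map $r^0:\Lambda^2V\to V$ by
\[
r^0(x)=\sum_iv_i\sum_{j<k}x_{ij}x_{ik}.
\]

\begin{proposition}\label{prop:shift}
Let $x\in\mathcal C$ and $\iota_\omega x=0$. If $(x,G)$ is the flux of a map $\CP^2\to\bU_n$, then
\[
\omega(G)\equiv\frac12\sum_{i<j}\omega_i\omega_jx_{ij}+\frac12\,\omega(r^0(x))\pmod\Z .
\]
\end{proposition}

\begin{proof}
Call a pair $A=\{i,j\}$ an \emph{edge} if $x_{ij}$ is odd, and write $e_A=v_i\wedge v_j$. Order the edges, and put $\hat x=\prod a_A\in N(\bU_n)$. We may deform the map so that its restriction to $\CP^1$ is the real map $(x,\hat x)\in\Pi_1$. The relator of $\CP^2$ then has value $\hat x^2$.

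For an involution $a$ and any $g,g'$ we have $(ga)^2=g^2[g,a]$ and $[gg',a]=[g,a]\,[[g,a],g']\,[g',a]$. By induction on the number of edges,
\begin{equation}\label{eq:kappa}
\hat x^2=\prod_{A<B}[a_A,a_B]\cdot\kappa(x),\qquad \kappa(x)=\sum_{A<B<D}[[e_A,e_D],e_B]\in V/2\subset N_3 .
\end{equation}
The first factor is $\chi(\gamma(x))$, which is trivial by \eqref{eq:chi}. A real map $\CP^2\to\bS_n$ has $G=-G=0$. So Lemma~\ref{lem:half} gives $\omega(G)\equiv\frac12\omega(\kappa(x))$, and Lemma~\ref{lem:kappa} evaluates this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nogo}]
Suppose that the set of allowed fluxes on $\CP^2$ is $SL(V)$-invariant. Hypothesis (c) says that $e_{\eps_1}$ occurs as a 2-form flux. By invariance, so does every $x=u\wedge w\in\mathcal C$.

By (a), two maps $\CP^2\to Y$ with the same $x$ differ by an element of $\pi_4Y$. By (b), the class of $G$ in $(V/\langle u,w\rangle)\otimes\Q/\Z$ therefore depends only on $x$. By invariance this class is fixed by the stabilizer of $x$. The stabilizer acts on $(\Q/\Z)^3$ through all of $SL_3(\Z)$, which fixes only $0$. Hence
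\begin{equation}\label{eq:noshift}
\omega(G)\in\Z\quad\text{for every allowed flux $(x,G)$ with $x\in\mathcal C$ and }\iota_\omega x=0 .
\end{equation}

Let $I_4$ be the kernel of $\Gamma(\Lambda^2V)\to\Lambda^4V$, $\gamma(x)\mapsto\frac12x\wedge x$. It is spanned by the $\gamma(x)$ with $x$ of the form $v_i\wedge v_j$, $v_i\wedge(v_j+v_k)$ or $(v_i+v_j)\wedge(v_k+v_l)$, for distinct indices. In particular it is the lattice $I$ for $n=4$. All these $x$ extend over $\CP^2$ in $Y$, so $I_4$ maps to zero in $\pi_3Y$. Thus the inclusion $\Lambda^2V\subset R_1$ is induced by a map $\varphi:K_4\to Y$. It is also induced by a map $\psi:K_4\to\bU_n$.

The $V$-component of $d(\ch\,\psi,\ch_Y\varphi)$ is a homomorphism $I_4\to V\otimes\Q$. Extend it to a quadratic map $r':\Lambda^2V\to V\otimes\Q$. For $x\in\mathcal C$ there is a cellular map $\CP^2\to K_4$ with class $x$, and it takes the fundamental class to $\gamma(x)$. Pull back $\ch\,\psi$ and $\ch_Y\varphi$ along it. Comparing Proposition~\ref{prop:shift} with \eqref{eq:noshift}, we find that $r=r'-\frac12r^0$ satisfies
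\begin{equation}\label{eq:impossible}
\omega(r(x))\equiv\frac12\sum_{i<j}\omega_i\omega_jx_{ij}\pmod\Z\qquad\text{for all }x\in\mathcal C,\ \omega\in V^*\text{ with }\iota_\omega x=0 .
\end{equation}
By Lemma~\ref{lem:impossible}, no quadratic map has this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, \eqref{it:noaction}]
The homotopy classes of maps $\bU_n\to\bS_n$ that induce the inclusion on $\pi_2$ form an affine space over
\[
Q=\operatorname{coker}\bigl(\Hom(R_1,\mathfrak l_2)\to\Hom(I,\mathfrak l_3)\bigr),
\]
where $\ell$ is sent to $\gamma(x)\mapsto[x,\ell x]$. An action $\rho$ on $\bU_n$ would give an affine action $\psi\mapsto g\psi\rho(g)^{-1}$ of $SL_5(\Z)$, whose linear part is the algebraic representation $Q$. The first cohomology of $SL_5(\Z)$ with coefficients in a finite-dimensional rational representation vanishes \cite[\S16]{BMS}. So there would be a fixed point $\psi$. The flux quantization law $(\bU_n,\psi)$ would satisfy (a), (b) and (c) and would have an invariant set of fluxes, contradicting Theorem~\ref{th:nogo}.
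\end{proof}

\begin{remark}\label{rem:sharp}
Any two of the hypotheses of Theorem~\ref{th:nogo} are satisfied by an invariant law. Without (a), take the wedge of copies of $\CP^2$ with fluxes $(x,0)$, for $x\in\rE_ne_{\eps_1}$. Without (b), enlarge $\pi_4\bU_n$ to $\frac12R_3$, so that the shift in Theorem~\ref{th:main}\eqref{it:shift} can be subtracted. Without (c), take the homotopy fibre of the map $\bU_n\to K(I/2,4)$ given by the products of components of $F$ modulo $2$. There the shift is integral and can again be subtracted.
\end{remark}

\begin{remark}
The manifold $\CP^2$ embeds in $\mathbb R^7$. For $n=4$, all backgrounds in the proof may therefore be placed over an open subset of $\mathbb R^7$, with parallelizable total spaces. So the anomaly is not cancelled by a shift depending on the tangent bundle, such as the one in \cite{Wi}.
\end{remark}

\subsection{Dimensional reduction to T-duality}

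\begin{proof}[Proof of Theorem~\ref{th:main}, \eqref{it:tdual}]
Integration over the last circle sends $(P,\cG)$ to a gerbe over $P/U(1)$. It defines a map $\bM_n\to\bT_{n-1}$, which we compose with $p$. On $\pi_2$ the composite retains $c_i$ and $B_{in}$ for $i<n$. That is, it is the projection of $R_1$ onto the weights orthogonal to $\nu=h-\eps_n$.

The subgroup $\Spin(n-1,n-1;\Z)$ is generated by the $x_\alpha$ with $\alpha\cdot\nu=0$. It commutes with this projection, and it preserves the form $\sum c_iB_{in}$, which is up to sign the component of $q$ of weight $\nu$. So for an element of this subgroup, the two maps $\bU_n\to\bT_{n-1}$ to be compared agree on $\pi_2$. As $\bT_{n-1}$ is a simply connected 3-type, they are homotopic.
\end{proof}

\section{Conclusion and Outlook}

Topological T-duality lifts to a duality between 2-gerbes over torus fibrations. The lift exists for the Weyl group when $3\le n\le7$, for the whole U-duality group away from the prime $2$, and for the whole group integrally when $n=3$. For $4\le n\le7$ the remaining obstruction is shared by all flux quantization laws satisfying (a)--(c).

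This does not contradict U-duality of the quantum theory, in which electric and magnetic fluxes need not be quantized simultaneously. It shows that an invariant description by a classifying space has to alter the group of 2-form charges, admit fractional 4-form charges, or exclude the Hopf bundle over $\CP^2$.

We have treated neither connections nor higher coherences of the actions. The latter would be needed for U-folds with arbitrary monodromy. They may involve other exceptional finite groups: for $n=5$ the group $N(\bU_5)/N_3$ has shape $2^{10+16}$, as in the maximal subgroup $2^{10+16}\cdot\Omega_{10}^+(2)$ of the Monster.

\appendix

\section{Two computations in $\Lambda^2\Z^5$}\label{sec:app}

We use the notation of Section~\ref{sec:anomaly}.

\begin{lemma}\label{lem:kappa}
For each $x\in\mathcal C$ there is an order of the edges such that, whenever $\iota_\omega x=0$,
\[
\omega(\kappa(x))\equiv\sum_{i<j}\omega_i\omega_jx_{ij}+\omega(r^0(x))\pmod2 .
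\]
\end{lemma}

\begin{proof}
Write $x=u\wedge w$, and label the vertex $i$ by $(u_i,w_i)\in\F_2^2$. Call the three nonzero labels \emph{colours}, and let $n_1,n_2,n_3$ be the numbers of vertices of each colour. The edges are the pairs of coloured vertices with different colours. There are $e=n_1n_2+n_1n_3+n_2n_3$ of them.

Since $\omega(u)=\omega(w)=0$, the sum of the $\omega_i$ over a colour has the same parity $m$ for all three colours. Therefore
\[
\sum_{i<j}\omega_i\omega_jx_{ij}\equiv3m^2\equiv m,\qquad
\omega(r^0(x))\equiv m\sum_{a<b}\binom{n_a+n_b}{2}\equiv me .
\]
If a colour is missing, then $m=0$. Otherwise $(n_1,n_2,n_3)$ is, up to order, one of $(1,1,1)$, $(2,1,1)$, $(3,1,1)$, $(2,2,1)$, with $e=3,5,7,8$. So the right-hand side of the lemma is $m$ for type $(2,2,1)$ and $0$ for all other types.

A triple of edges contributes to $\kappa(x)$ in \eqref{eq:kappa} only if it covers all five vertices. It then has the form $\{ij,ik,ll'\}$, and it contributes $v_i$ unless $ll'$ lies between the other two edges. Such triples exist only for the types $(3,2,0)$, $(3,1,1)$ and $(2,2,1)$. In these cases we renumber the vertices as follows and order the edges lexicographically.

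For types $(3,2,0)$ and $(3,1,1)$, let $\{3,4,5\}$ be a colour. There are three triples with $i=1$ and three with $i=2$, and all six contribute. So $\kappa(x)=v_1+v_2$. In the first type $\omega_1+\omega_2\equiv m\equiv0$, and in the second $\omega_1+\omega_2\equiv2m\equiv0$.

For type $(2,2,1)$, let the colours be $\{1,2\}$, $\{3,4\}$ and $\{5\}$. The triples are listed below, with those that do not contribute in parentheses.
\[
\begin{array}{c|llll}
i=1&13,14,25&13,15,24&14,15,23\\
i=2&23,24,15&23,25,14&24,25,13\\
i=3&13,23,45&23,35,14&(13,35,24)\\
i=4&14,24,35&24,45,13&(14,45,23)\\
i=5&25,35,14&25,45,13&(15,35,24)&(15,45,23)
\end{array}
\]
Again $\kappa(x)=v_1+v_2$, and now $\omega_1+\omega_2\equiv m$.
\end{proof}

\begin{lemma}\label{lem:impossible}
No homogeneous quadratic map $r:\Lambda^2V\to V\otimes\Q$ satisfies \eqref{eq:impossible}.
\end{lemma}

\begin{proof}
Suppose that $r$ does. All congruences below are modulo $\Z$. Since $k^2$ and $k$ have the same parity, \eqref{eq:impossible} holds for all decomposable $x$, primitive or not. Put $b(x,x')=r(x+x')-r(x)-r(x')$ and
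\[
\beta(f,f';w,w')=b(f\wedge w,f'\wedge w')+b(f'\wedge w,f\wedge w').
\]
This is symmetric in $f,f'$ and in $w,w'$. Its cyclic sum over $f,w,w'$ vanishes, as the six terms cancel in pairs. The right-hand side of \eqref{eq:impossible} is linear in $x$. Polarizing first in $w$ and then in $f$, we get
\begin{equation}\label{eq:int}
\tfrac12\,\omega\beta(f,f;w,w')\equiv0,\qquad\omega\beta(f,f';w,w')\equiv0
\end{equation}
whenever $\omega$ vanishes on all the arguments.

Let $f_1,f_2,f_3$ be any basis of $E=\langle v_1,v_2,v_3\rangle$. Put $f_4=v_4$ and $f_5=v_5$, and let $f^i$ be the dual basis. Abbreviate $\beta^k_{ij}=f^k\beta(f_i,f_j;w,w')$, and for $i\ne j$ define
\[
D_{ij}(w,w')=\tfrac12\beta^i_{ii}-\beta^j_{ij}.
\]
The symmetric bilinear form $\Delta=D_{45}$ on $E$ does not depend on the chosen basis. We claim that
\begin{equation}\label{eq:triangle}
\Delta(f_2,f_3)+\Delta(f_3,f_1)+\Delta(f_1,f_2)\equiv\tfrac12 .
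\end{equation}

Take $(w,w')=(f_2,f_3)$. Apply the first congruence in \eqref{eq:int} with $\omega=f^1-f^4$ and $f=f_1+f_4$. Since $\frac12\beta^1_{44}\equiv\frac12\beta^4_{11}\equiv0$, it gives $D_{14}\equiv D_{41}$. Apply the second with $\omega=f^1-f^5$, $f=f_4$ and $f'=f_1+f_5$. Since $\beta^1_{45}\equiv\beta^5_{41}\equiv0$, it gives $\beta^1_{41}\equiv\beta^5_{45}$, that is, $D_{41}\equiv D_{45}$. Hence
\[
\Delta(f_2,f_3)\equiv D_{14}(f_2,f_3)=f^1b(f_1\wedge f_2,f_1\wedge f_3)-f^4\beta(f_1,f_4;f_2,f_3).
\]
Sum this over the cyclic permutations of $1,2,3$. The last terms cancel, so the left-hand side of \eqref{eq:triangle} is congruent to
\[
\Sigma=\sum_{\text{cyclic}}f^1b(f_1\wedge f_2,f_1\wedge f_3).
\]

For $t\in\Z^3$ put $\omega^t=t_1f^1+t_2f^2+t_3f^3$ and $x^t=\iota_{\omega^t}(f_1\wedge f_2\wedge f_3)$. Then $-\Sigma$ is the coefficient of $t_1t_2t_3$ in the cubic form $\omega^t(r(x^t))$. This coefficient is the alternating sum of the values on $\{0,1\}^3$. We have $f_1\wedge f_2\wedge f_3=\pm v_1\wedge v_2\wedge v_3$, so \eqref{eq:impossible} gives
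\[
\omega^t(r(x^t))\equiv\tfrac12\,\omega^t(v_1)\,\omega^t(v_2)\,\omega^t(v_3).
\]
This is non-integral for exactly one $t\in\{0,1\}^3$. So $\Sigma\equiv\frac12$, which proves \eqref{eq:triangle}.

Now replace $f_3$ by $f_3+f_2$ in \eqref{eq:triangle} and subtract. We get $\Delta(f_2,f_1)\equiv-\Delta(f_2,f_2)$ for every basis of $E$. The same therefore holds with $f_3$ or $f_1+f_3$ in place of $f_1$. By bilinearity $\Delta(f_2,f_2)\equiv0$, and hence $\Delta(f_1,f_2)\equiv0$ for every basis. This contradicts \eqref{eq:triangle}.
\end{proof}

\end{document}
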